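\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\mathrm{tr}_N}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Orbital $\eta$-entropy and free independence]{Orbital $\eta$-entropy and free independence via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai and Ueda's characterization of free independence by the vanishing of the orbital $\eta$-entropy is given a short, self-contained proof. Both implications are derived from one integration by parts on the unitary group.
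\end{abstract}

\maketitle

\section{Introduction}

The study of mutual information in free probability began with Voiculescu's liberation theory \cite{V99}. A microstate version, the \emph{orbital free entropy} $\chi_\orb$, was proposed by Hiai, Miyamoto and Ueda \cite{HMU} and developed further in \cite{BD,U}. Hiai and Ueda \cite{HU} then defined the \emph{orbital free pressure} $\pi_{\orb,R}$ and, as its Legendre transform, the \emph{orbital $\eta$-entropy} $\eta_\orb$. Their main theorem \cite[Theorem 5.1]{HU} says that $\eta_\orb(\bX_1,\dots,\bX_n)=0$ exactly when the self-adjoint random multi-variables $\bX_i$ are freely independent and have finite-dimensional approximants.

Let us recall what goes into the known proof. Freeness is deduced in \cite{HU} from a transportation cost inequality for orbital equilibrium tracial states, and the same kind of inequality underlies the corresponding results in \cite{HMU,BD,U}. It requires Talagrand's inequality on $\mathrm{SU}(N)^n$, which comes from a Ricci curvature bound, together with the free Wasserstein distance \cite{BV}, Voiculescu's asymptotic freeness theorem \cite{V98}, and a reduction of arbitrary equilibrium states to unique ones. The opposite implication has a separate proof, which passes through $\chi_\orb\le\eta_\orb$ and \cite[Theorem 2.6]{U}, and again rests on asymptotic freeness.

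The purpose of this paper is to prove the theorem in full without any of these tools. We use only the invariance of Haar measure, the Cauchy--Schwarz inequality and the convexity of a logarithmic Laplace transform. The strategy is to show that
\[
0\le\pi_{\orb,R}(th:(\tau_i)_{i=1}^n)\le Ct^2,\qquad t\in\mathbb{R},
\]
whenever $h=h^*$ is a linear combination of alternating products of centered elements. Each of the two inequalities gives one implication of the theorem. To obtain them we integrate by parts so as to produce $|\tr(w)|^2$ for an alternating product $w$. This bounds the $L^2$-norm of $\tr(w)$ under a Gibbs measure by those of shorter products. Since the second moment itself is estimated, no concentration inequality is needed to factorize expectations of products of traces.

The ingredients have the following origins. Our integration by parts is a Schwinger--Dyson equation. Such equations on $\mathrm{U}(N)$, also with several traces, are found in the work of Collins, Guionnet and Maurel-Segala \cite[\S2]{CGM} and of Guionnet and Novak \cite{GN}. The closest earlier argument is that of \cite[\S\S2--3]{CGM}, where almost sure limit points are shown to solve the limiting equation, and uniqueness for small potentials is proved by a recursion on the degree. That the limiting equation without potential characterizes freeness is due to Voiculescu \cite[Proposition 5.17]{V99}. Estimating a logarithmic Laplace transform through its derivative is familiar from Herbst's argument and from \cite{C}, and the link between differentiability of a pressure at $0$ and uniqueness of the zero of its Legendre transform is classical \cite[\S II.6]{E}. The displayed bounds could also be extracted from concentration of measure combined with asymptotic freeness; the point here is that they have a direct proof that needs neither.

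The definitions are collected in \S2. The $L^2$-estimate is proved in \S3 and the theorem in \S4. In \S5, which is not used in that proof, we add a short argument for the invariance theorem \cite[Theorem 3.4]{HU}. We write $\mathcal{A}^{sa}$ and $TS(\mathcal{A})$ for the self-adjoint part and the tracial state space of a unital $C^*$-algebra $\mathcal{A}$, $\tr$ for the normalized trace of $M_N(\mathbb{C})$, and $dV$ for the Haar probability measure of $\mathrm{U}(N)^n$.

\section{Orbital free pressure and orbital $\eta$-entropy}

The definitions in this section are those of \cite[\S\S2--3]{HU}. Fix $R>0$ and tuples $\bx_i=(x_{ij})_{j=1}^{r(i)}$, $1\le i\le n$, of self-adjoint indeterminates, with union $\bx$. Let $\cC_R(\bx)$ be the universal unital $C^*$-algebra generated by $\bx$ subject to $\|x_{ij}\|\le R$, with norm $\|\cdot\|_R$. It contains the polynomials $\mathbb{C}\langle\bx\rangle$ as a dense $*$-subalgebra, and $\bx_i$ generates a copy of $\cC_R(\bx_i)$ in it. Its elements can be evaluated at any family of self-adjoint operators of norm at most $R$.

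Let $\tau\in TS(\cC_R(\bx))$, and let $\tau_i$ be its restriction to $\cC_R(\bx_i)$. The microstate space $\Gamma_R(\tau_i;N,m,\delta)$ consists of the $r(i)$-tuples $\bA_i$ of self-adjoint $N\times N$ matrices of norm at most $R$ such that $|\tr(q(\bA_i))-\tau_i(q)|<\delta$ for all monomials $q$ in $\bx_i$ of degree at most $m$. The state $\tau_i$ has \emph{finite-dimensional approximants} (f.d.a.) if for each $(m,\delta)$ this space is non-empty for at least one $N$. Put $\Gamma(N,m,\delta):=\prod_{i=1}^n\Gamma_R(\tau_i;N,m,\delta)$. For $h\in\cC_R(\bx)^{sa}$ and $\bA=(\bA_i)_{i=1}^n$ set
\begin{align}
F_{\bA}(h)&:=\frac1{N^2}\log\int_{\mathrm{U}(N)^n}\exp\bigl(-N^2\tr(h((V_i\bA_iV_i^*)_{i=1}^n))\bigr)\,dV,\label{F}\\
\pi_{\orb,R}(h:(\tau_i)_{i=1}^n)&:=\inf_{m\in\mathbb{N},\,\delta>0}\ \limsup_{N\to\infty}\ \sup_{\bA\in\Gamma(N,m,\delta)}F_{\bA}(h),\label{pi}\\
\eta_{\orb,R}(\tau)&:=\inf\bigl\{\tau(h)+\pi_{\orb,R}(h:(\tau_i)_{i=1}^n)\,\big|\,h\in\cC_R(\bx)^{sa}\bigr\},\label{eta}
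\end{align}
with $\sup\emptyset=-\infty$. By monotonicity the infimum in \eqref{pi} is a limit as $m\to\infty$ and $\delta\searrow0$. We abbreviate \eqref{pi} to $\pi(h)$ when $\tau$ is fixed.

If some $\tau_i$ fails to have f.d.a., then $\pi\equiv-\infty$ and $\eta_{\orb,R}(\tau)=-\infty$. If they all have f.d.a., then each $\Gamma(N,m,\delta)$ is non-empty for infinitely many $N$, because tensoring with identity matrices carries given microstates to any common multiple of their sizes. In this case $\pi$ inherits from the $F_{\bA}$ the evident properties
\begin{equation}\label{basic}
\pi(0)=0,\qquad \pi(h+c1)=\pi(h)-c\quad(c\in\mathbb{R}),\qquad|\pi(h)-\pi(h')|\le\|h-h'\|_R.
\end{equation}

Finally, let $\bX_i=(X_{ij})_{j=1}^{r(i)}$, $1\le i\le n$, be self-adjoint random multi-variables, that is, finite tuples of self-adjoint elements of a tracial $W^*$-probability space. For $R\ge\max_{i,j}\|X_{ij}\|_\infty$ their joint distribution is a tracial state $\tau_{\bX}^{(R)}$ on $\cC_R(\bx)$. One puts $\eta_\orb(\bX_1,\dots,\bX_n):=\eta_{\orb,R}(\tau_{\bX}^{(R)})$, and says that $\bX_i$ has f.d.a.\ if the $i$th restriction of $\tau_{\bX}^{(R)}$ does. The proof in \S\S3--4 applies to every such $R$; that the choice is immaterial is shown in \S5.

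\section{Orbital Gibbs micro-ensembles}

We keep $\tau$ fixed. A \emph{reduced word} of length $k\ge1$ is a product
\[
w=a_1\cdots a_k,\qquad a_l\in\mathbb{C}\langle\bx_{i_l}\rangle,\quad\tau_{i_l}(a_l)=0,\quad i_l\ne i_{l+1}.
\]
The reduced words span a $*$-closed linear space $\cW$. By the definition of freeness, the $\bx_i$ are freely independent with respect to $\tau$ if and only if $\tau$ vanishes on $\cW$. Whether or not they are, we have
\begin{equation}\label{span}
\mathbb{C}\langle\bx\rangle=\mathbb{C}1+\cW.
\end{equation}
Indeed, consider a product $p_1\cdots p_k$ with $p_l\in\mathbb{C}\langle\bx_{i_l}\rangle$. Either two neighboring factors can be merged, or the product differs from the reduced word $(p_1-\tau(p_1)1)\cdots(p_k-\tau(p_k)1)$ by a combination of shorter products. So \eqref{span} follows by induction on $k$.

Fix a polynomial $h=h^*$. Given $\bA\in\Gamma(N,m,\delta)$, we regard every polynomial $p$ as the matrix-valued function $V\mapsto p((V_i\bA_iV_i^*)_{i=1}^n)$ on $\mathrm{U}(N)^n$. Then $|\tr(p)|\le\|p\|_R$ and $\tr(p^*)=\overline{\tr(p)}$. For $t\in\mathbb{R}$, the \emph{orbital Gibbs micro-ensemble} of $th$ is the probability measure proportional to $e^{-tN^2\tr(h)}\,dV$. We denote its expectation by $\mathbb{E}_t$ and its $L^2$-norm by $\|\cdot\|_{2,t}$.

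\begin{lemma}\label{L}
For every $w\in\cW$ there are $C>0$ and $m_0\in\mathbb{N}$ such that
\[
\|\tr(w)\|_{2,t}\le C\Bigl(|t|+\delta+\frac1N\Bigr)
\]
for all $t\in\mathbb{R}$, $N\in\mathbb{N}$, $m\ge m_0$, $\delta>0$ and $\bA\in\Gamma(N,m,\delta)$.
\end{lemma}

\begin{proof}
\emph{Step 1: integration by parts.} Fix an index $i$. For a skew-adjoint matrix $K$, let $\partial_K$ be the derivative at $s=0$ along $V_i\mapsto e^{sK}V_i$, and extend $K\mapsto\partial_K$ complex-linearly to $M_N(\mathbb{C})$. Each $\partial_K$ obeys the product and chain rules, and $\int\partial_K\varphi\,dV=0$ for smooth $\varphi$ by the invariance of Haar measure.

Let $w=a_1\cdots a_k$ be any product with $a_l\in\mathbb{C}\langle\bx_{i_l}\rangle$. Put $\epsilon_l:=1$ if $i_l=i$ and $\epsilon_l:=0$ otherwise, with $\epsilon_0=\epsilon_{k+1}:=0$. For $0\le l\le k$ write
\[
c_l:=\epsilon_{l+1}-\epsilon_l,\qquad u_l:=a_1\cdots a_l,\qquad v_l:=a_{l+1}\cdots a_k,
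\]
empty products being $1$. Since $\partial_Ka_l=\epsilon_l(Ka_l-a_lK)$, we have
\begin{equation}\label{der}
\partial_Kw=\sum_{l=0}^kc_l\,u_lKv_l.
\end{equation}
Applying \eqref{der} to monomials and taking traces, we find for each polynomial $f$ a polynomial $Df$, depending only on $f$ and $i$, such that $\partial_K\tr(f)=\tr(K\,Df)$. Let $e_{\alpha\beta}$ be the matrix units and $w_{\alpha\beta}$ the entries of $w$. As $(u\,e_{\alpha\beta}\,v)_{\alpha\beta}=u_{\alpha\alpha}v_{\beta\beta}$, we get
\[
\sum_{\alpha,\beta}\partial_{e_{\alpha\beta}}w_{\alpha\beta}=N^2\sum_{l=0}^kc_l\,\tr(u_l)\tr(v_l),\qquad
\sum_{\alpha,\beta}w_{\alpha\beta}\,\partial_{e_{\alpha\beta}}\tr(f)=\tr(w\,Df).
\]
Hence the identity
\[
\frac1{N^2}\sum_{\alpha,\beta}\int\partial_{e_{\alpha\beta}}\Bigl(w_{\alpha\beta}\,\tr(w^*)\,e^{-tN^2\tr(h)}\Bigr)\,dV=0
\]
becomes, by the product rule,
\begin{equation}\label{SD}
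\mathbb{E}_t\Bigl[\tr(w^*)\Bigl(\sum_{l=0}^kc_l\,\tr(u_l)\tr(v_l)-t\,\tr(w\,Dh)\Bigr)\Bigr]
=-\frac1{N^2}\,\mathbb{E}_t\bigl[\tr(w\,D(w^*))\bigr].
\end{equation}

\emph{Step 2: induction.} Write $\rho:=|t|+\delta+1/N$. By the triangle inequality it is enough to treat a reduced word $w=a_1\cdots a_k$, and we use induction on $k$.

If $k=1$, then $\tr(w)$ is the constant $\tr(a_1(\bA_{i_1}))-\tau_{i_1}(a_1)$. For $m\ge\deg a_1$ its modulus is at most $\delta$ times the sum of the moduli of the coefficients of $a_1$.

If $k\ge2$ and $i_1=i_k$, then $k\ge3$, and with $b:=a_ka_1-\tau(a_ka_1)1$ we have
\[
\tr(w)=\tr(b\,a_2\cdots a_{k-1})+\tau(a_ka_1)\,\tr(a_2\cdots a_{k-1}).
\]
Both words on the right are reduced and shorter, so the induction hypothesis applies.

If $i_1\ne i_k$, use \eqref{SD} with $i=i_1$. Then $c_0=1$, $c_k=0$ and $|c_l|\le1$, and the term $l=0$ is the square of $\xi:=\|\tr(w)\|_{2,t}$. The Cauchy--Schwarz inequality gives
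\[
\xi^2\le\xi\Bigl(\sum_{l=1}^{k-1}\|v_l\|_R\,\|\tr(u_l)\|_{2,t}+|t|\,\|w\,Dh\|_R\Bigr)+\frac{\|w\,D(w^*)\|_R}{N^2}.
\]
The words $u_1,\dots,u_{k-1}$ are reduced and shorter than $w$. By the induction hypothesis there are therefore $C'\ge1$ and $m_0$, independent of $t,N,\delta,\bA$, such that $\xi^2\le C'(\rho\xi+\rho^2)$ whenever $m\ge m_0$. This forces $\xi\le2C'\rho$.
\end{proof}

\section{Free independence and orbital $\eta$-entropy}

We are ready for the theorem of Hiai and Ueda \cite[Theorem 5.1]{HU}.

\begin{theorem}\label{T}
For self-adjoint random multi-variables $\bX_1,\dots,\bX_n$ in a tracial $W^*$-probability space, the following are equivalent{\rm:}
\begin{itemize}
\item[(i)] $\eta_\orb(\bX_1,\dots,\bX_n)=0${\rm;}
\item[(ii)] every $\bX_i$ has f.d.a., and $\bX_1,\dots,\bX_n$ are freely independent.
\end{itemize}
\end{theorem}

Both implications will be read off from the next estimate.

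\begin{proposition}\label{P}
Let $\tau\in TS(\cC_R(\bx))$ be such that every $\tau_i$ has f.d.a. For each $h=h^*\in\cW$ there is a $C>0$ such that $0\le\pi(th)\le Ct^2$ for all $t\in\mathbb{R}$.
\end{proposition}

\begin{proof}
Take $C$ and $m_0$ from Lemma \ref{L} with $w=h$, and let $\bA\in\Gamma(N,m,\delta)$ with $m\ge m_0$. The function $g(t):=F_{\bA}(th)$ satisfies $g(0)=0$ and $g'(t)=-\mathbb{E}_t[\tr(h)]$, so that $|g'(t)|\le C(|t|+\delta+1/N)$. It is convex, since $g''(t)$ is $N^2$ times a variance. Hence $tg'(0)\le g(t)\le tg'(t)$, and therefore
\[
-C|t|\Bigl(\delta+\frac1N\Bigr)\le F_{\bA}(th)\le C|t|\Bigl(|t|+\delta+\frac1N\Bigr).
\]
Since $\Gamma(N,m,\delta)\ne\emptyset$ for infinitely many $N$, the assertion follows from \eqref{pi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $\tau:=\tau_{\bX}^{(R)}$. If some $\bX_i$ fails to have f.d.a., then $\eta_{\orb,R}(\tau)=-\infty$ and both conditions are false. So assume that they all have f.d.a.

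(i) $\Rightarrow$ (ii). Let $h=h^*\in\cW$. By \eqref{eta} and Proposition \ref{P},
\begin{equation}\label{quad}
\eta_{\orb,R}(\tau)\le t\,\tau(h)+Ct^2,\qquad t\in\mathbb{R}.
\end{equation}
The left-hand side is $0$, so small $t$ of either sign give $\tau(h)=0$. As $\cW$ is spanned by its self-adjoint elements, $\tau$ vanishes on $\cW$, which is free independence.

(ii) $\Rightarrow$ (i). Let $p=p^*$ be a polynomial. Since $\tau$ vanishes on $\cW$, \eqref{span} shows that $h:=p-\tau(p)1$ lies in $\cW$. Thus $\tau(p)+\pi(p)=\pi(h)\ge0$ by \eqref{basic} and Proposition \ref{P}. By \eqref{basic} again, the inequality $\tau(p)+\pi(p)\ge0$ extends by continuity to all $p\in\cC_R(\bx)^{sa}$ and is an equality at $p=0$. Hence $\eta_{\orb,R}(\tau)=0$.
\end{proof}

\begin{remark}
Minimizing \eqref{quad} over $t$ gives $\tau(h)^2\le-4C\,\eta_{\orb,R}(\tau)$ for $h=h^*\in\cW$, where $C$ depends only on $h$, $R$ and the $\tau_i$. This takes the place of the transportation cost inequality \cite[Proposition 5.2]{HU}. It controls one moment at a time rather than the Wasserstein distance, and it does not require $\tau$ to be an orbital equilibrium tracial state.
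\end{remark}

\section{Invariance of the orbital $\eta$-entropy}

For completeness we also prove \cite[Theorem 3.4]{HU}, which shows that $\eta_\orb$ depends neither on the cut-off constant nor on the generators chosen for the von Neumann algebras $W^*(\bX_i)$. As in \cite{HU}, we use Kaplansky's density theorem and a truncation. Viewing the resulting substitution as a $*$-homomorphism removes the need for estimates on unbounded microstates.

\begin{theorem}\label{T2}
Let $\bX_i=(X_{ij})_{j=1}^{r(i)}$ and $\bY_i=(Y_{ij})_{j=1}^{s(i)}\subset W^*(\bX_i)$, $1\le i\le n$, be self-adjoint random multi-variables with $\|X_{ij}\|_\infty\le R$ and $\|Y_{ij}\|_\infty\le S$. Then $\eta_{\orb,R}(\tau_{\bX}^{(R)})\le\eta_{\orb,S}(\tau_{\bY}^{(S)})$.
\end{theorem}

\begin{proof}
Give $\prod_iTS(\cC_R(\bx_i))$ the product of the weak* topologies, and let $\sigma_{\bA}$ be the point formed by the distributions of $\bA_1,\dots,\bA_n$. Since polynomials are dense, the moment conditions of \S2 define a base of neighborhoods of each point $\sigma$. Thus
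\begin{equation}\label{nbhd}
\pi_{\orb,R}(h:\sigma)=\inf_{O}\ \limsup_{N\to\infty}\ \sup\{F_{\bA}(h)\,|\,\bA\text{ of size }N,\ \sigma_{\bA}\in O\},
\end{equation}
where $O$ runs over the open sets containing $\sigma$. An open set that witnesses $\pi_{\orb,R}(h:\sigma)<\alpha$ does so for each of its points, so \eqref{nbhd} is upper semicontinuous in $\sigma$. By \eqref{eta}, $\eta_{\orb,R}$ is weak* upper semicontinuous, and likewise $\eta_{\orb,S}$.

Let $\by_i=(y_{ij})_{j=1}^{s(i)}$ be indeterminates, and let $\Phi:\cC_S(\by)\to\cC_R(\bx)$ be a unital $*$-homomorphism that maps each $\cC_S(\by_i)$ into $\cC_R(\bx_i)$. Given $\bA$, the matrices $B_{ij}:=\Phi(y_{ij})(\bA_i)$ are self-adjoint of norm at most $S$, and $\sigma_{\bB}=\sigma_{\bA}\circ\Phi$ componentwise. Moreover $F_{\bA}(\Phi(h))=F_{\bB}(h)$ for $h\in\cC_S(\by)^{sa}$, because evaluation commutes with unitary conjugation. As $\sigma\mapsto\sigma\circ\Phi$ is continuous, \eqref{nbhd} yields $\pi_{\orb,R}(\Phi(h):\sigma)\le\pi_{\orb,S}(h:\sigma\circ\Phi)$, and so
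\begin{equation}\label{hom}
\eta_{\orb,R}(\tau)\le\eta_{\orb,S}(\tau\circ\Phi),\qquad\tau\in TS(\cC_R(\bx)).
\end{equation}

Kaplansky's density theorem provides self-adjoint $p_{ij}^{(k)}\in\mathbb{C}\langle\bx_i\rangle$ such that $\|p_{ij}^{(k)}(\bX_i)\|_\infty\le S$ and $p_{ij}^{(k)}(\bX_i)\to Y_{ij}$ in the $2$-norm of the trace as $k\to\infty$. With $f(s):=\max\{-S,\min\{s,S\}\}$, define $\Phi_k$ by $\Phi_k(y_{ij}):=f(p_{ij}^{(k)})\in\cC_R(\bx_i)$. Then $\tau_{\bX}^{(R)}\circ\Phi_k$ is the joint distribution of the $p_{ij}^{(k)}(\bX_i)$, and hence converges weak* to $\tau_{\bY}^{(S)}$. The theorem follows from \eqref{hom} and upper semicontinuity.
\end{proof}

Taking $\bY_i=\bX_i$ shows that $\eta_\orb$ is independent of $R$. By the case $n=1$ of Theorem \ref{T}, so is the property of having f.d.a.

\end{document}
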